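\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\ve}{\varepsilon}

\title{M-Branes: Taking the $(2,0)$ System from Two Branes to $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(2,0)$ system is a covariant set of equations whose constraints can be solved to give either two M2-branes or two M5-branes. We extend it, in its form reduced on a two-torus, to any number of branes. For every complex 3-algebra we construct a Lorentz covariant representation of the four-dimensional ${\cal N}=3$ superalgebra that depends polynomially on a constant vector $C$, and we prove closure to all orders in the fermions. Space-like $C$ gives the ABJ(M) models, time-like $C$ a Euclidean theory with $SU(3,1)$ R-symmetry, light-like $C$ a theory of $U(N)$ Hitchin solitons, and $C=0$ gives $U(N)$ maximal super-Yang--Mills. We also prove that six-dimensional covariance cannot be kept for three or more branes.
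\end{abstract}

\section{Introduction}

The last part of Lambert's review \cite{L19} describes a representation of the $(2,0)$ superalgebra, found in \cite{LP,LS}, which involves an auxiliary vector $Y^\mu$ and a constant three-form $C_{\mu\nu\lambda}$. For $C=0$ its constraints lead to M5-branes on a circle. For $C\ne0$ they lead to the BLG model \cite{BLG}, or to its Euclidean and light-like relatives \cite{KLO,L18}. One set of equations therefore covers both sides of the M-theory `T-duality' on ${\mathbb T}^3$.

However, the system needs a totally antisymmetric 3-algebra, and essentially only one of these is finite-dimensional and positive definite \cite{A4}. So it describes two branes, and \cite{L19} leaves the extension to more branes as an open problem. We treat this problem in three parts:
\begin{enumerate}[i)]
\item We construct a covariant system for an arbitrary complex 3-algebra and prove that it is supersymmetric (section \ref{sec:system}). It lives in four dimensions and has twelve supercharges.
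\item We solve its constraints and find M5-branes and M2-branes for every $N$ (sections \ref{sec:M5} and \ref{sec:M2}).
\item We show that for $N\ge3$ there is no such system in six dimensions, nor in five with unconstrained fermions (section \ref{sec:nogo}).
\end{enumerate}

Several pieces of this picture were known for general $N$. At $C=0$ the $(2,0)$ system can be given any gauge group \cite{L19,Gus}, and there is a $(1,0)$ version \cite{Chen} as well as an action \cite{L20}. For M2-branes there are the ABJ(M) models \cite{ABJM,BL6}, and a light-like version was obtained from them by a scaling limit \cite{LM,LSm}. Maximal super-Yang--Mills (MSYM) can be reached from Chern--Simons theories by a large vacuum expectation value \cite{MP} combined with an orbifold or a periodic array \cite{HTT,JLR}. What was missing, as far as we know, is a single covariant system for $N>2$ that contains all these theories at finite values of its parameters. That system and the obstruction in iii) are our new results.

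We will not discuss an action for the covariant system, nor its quantization. All our statements concern classical equations.

\section{3-algebras and spinors}\label{sec:conv}

Let $\cV$ be a complex 3-algebra. Its triple product $[A,B;\bar C]$ is antisymmetric in $A,B$ and obeys the fundamental identity \cite{BL6}. We will not need an inner product, and $\cV$ may be infinite-dimensional. It is known \cite{GW,Palm} that the same data define a 3-graded Lie superalgebra
\begin{equation}
\bar\cV\oplus\mathfrak g_{\mathbb C}\oplus\cV\ ,\qquad [\cV,\cV]=[\bar\cV,\bar\cV]=0\ ,\qquad [A,[B,\bar C]]=i[A,B;\bar C]\ .
\end{equation}
Here $\cV$ and $\bar\cV$ are odd and $\mathfrak g$ is the gauge algebra. The bar is an antilinear automorphism that fixes $\mathfrak g$. For ABJ(M) the superalgebra is $\mathfrak{gl}(N|N')$, with $\mathfrak g=\mathfrak u(N)\oplus\mathfrak u(N')$ and
\begin{equation}\label{blocks}
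A=\begin{pmatrix}0&a\\0&0\end{pmatrix},\qquad \bar A=\begin{pmatrix}0&0\\ \bar a&0\end{pmatrix},\qquad \bar a=i\kappa a^\dag\ .
\end{equation}
The triple product is then $\kappa(ac^\dag b-bc^\dag a)$, with $\kappa$ real and inversely proportional to the level.

We grade everything by total parity, which is the parity in the superalgebra plus the Grassmann parity. Thus $\cV$-valued bosons are odd and $\cV$-valued fermions are even. \emph{Juxtaposition denotes the superbracket, nested from the right:}
\begin{equation}
AB=[A,B]\ ,\qquad ABC=[A,[B,C]]\ ,\qquad (AB)C=[[A,B],C]\ .
\end{equation}
This covers the action of $\mathfrak g$ and of covariant derivatives too. Since $[\cV,\cV]=0$, the Jacobi identity gives
\begin{equation}\label{swap}
AB\,\Xi=(-1)^{|A||B|}BA\,\Xi
\end{equation}
for $\cV$-valued $A,B$ and any $\Xi$. In other words, adjacent $\cV$-valued bosons anticommute, while a $\cV$-valued fermion commutes with its $\cV$-valued neighbours. The same holds for $\bar\cV$.

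We use two-component spinors with $\ve_{12}=\ve^{12}=1$, $\psi^\alpha=\ve^{\alpha\beta}\psi_\beta$ and $\psi_\alpha=\psi^\beta\ve_{\beta\alpha}$. Vectors are $\partial_{\alpha\da}=(\partial_0+\sigma^a\partial_a)_{\alpha\da}$, and $a\cdot b=\frac12a^{\alpha\da}b_{\alpha\da}$ has signature $(+,-,-,-)$. For a vector $C$ we put $\Delta=C\cdot C$. Then
\begin{equation}\label{spinid}
a_\alpha b_\beta-a_\beta b_\alpha=\ve_{\alpha\beta}\,a_\gamma b^\gamma\ ,\qquad
C_{\alpha\da}C_\beta{}^{\da}=\Delta\,\ve_{\alpha\beta}\ ,\qquad
C_{\alpha\da}C^\alpha{}_{\db}=\Delta\,\ve_{\da\db}\ .
\end{equation}
Round brackets on indices symmetrize the two undotted ones, with weight one. Conjugation exchanges dotted with undotted indices and upper with lower $SU(3)$ indices $i,j,\ldots=1,2,3$. It does not reverse the order of factors.

\section{A representation of the ${\cal N}=3$ superalgebra}\label{sec:system}

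To guess the fields, note that the three-forms used in \cite{L19} can all be brought to the form $C^{\mu34}=C^\mu$. Here $C^\mu$ is a vector in the remaining ${\mathbb R}^{1,3}$, and it is space-like, time-like, light-like or zero. So let us view the $(2,0)$ system from these four dimensions.

The components $Y^3,Y^4$ make a complex scalar $Z$, and $H_{\mu\nu3},H_{\mu\nu4}$ make a complex self-dual two-form. The constraint $C\wedge Y=0$ leaves one more component of $Y$, which joins the five scalars, as was seen for light-like $C$ in \cite{KLO}. All of these fields can be grouped into complex ones. We take this as a guide only, and nothing below depends on it.

\subsection{The system}

Our $\cV$-valued fields are
\begin{equation}
Z\ ,\qquad X^i\ ,\qquad \psi_{i\alpha}\ ,\qquad \chi_\da\ ,\qquad H_{\alpha\beta}=H_{\beta\alpha}\ .
\end{equation}
There is also a $\mathfrak g$-valued connection $D_{\alpha\da}=\partial_{\alpha\da}+A_{\alpha\da}$ and a constant real vector $C_{\alpha\da}$. We abbreviate
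\begin{equation}\label{abbr}
\begin{gathered}
U^i_j=X^i\bar X_j\ ,\quad U=U^k_k\ ,\quad W_i=Z\bar X_i\ ,\quad \bar W^i=X^i\bar Z\ ,\quad P=Z\bar Z\ ,\\
\cD_{\alpha\da}=D_{\alpha\da}-\tfrac12C_{\alpha\da}U\ ,\qquad K^i_j=(U^i_j-\tfrac12\delta^i_jU)Z\ ,\\
B^i_\alpha=\ve^{ijk}\psi_{j\alpha}\bar X_k\ ,\qquad \Lambda^i_\da=Z\bar\psi^i_\da+C^\alpha{}_\da B^i_\alpha\ ,\\
J_{\alpha\da}=\tfrac12(D_{\alpha\da}X^k)\bar X_k-\tfrac12X^kD_{\alpha\da}\bar X_k+\psi_{k\alpha}\bar\psi^k_\da+\chi_\da\bar\chi_\alpha\ .
\end{gathered}
\end{equation}
We also define an operator $S_k$ by $X^iX^j\,\Xi=\ve^{ijk}S_k\,\Xi$.

We write the supersymmetry as an odd derivation
\begin{equation}
\delta=\delta_u+\delta_v=u_i^\alpha Q^i_\alpha+v^{i\da}\bar Q_{i\da}\ ,
\end{equation}
with \emph{commuting} parameters $u,v$ that are exchanged by conjugation. The transformations are
\begin{equation}\label{susy}
\begin{aligned}
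\delta Z&=\psi_i^\alpha C_{\alpha\da}v^{i\da}\ ,\\
\delta X^j&=\ve^{ijk}u_i^\alpha\psi_{k\alpha}+v^{j\da}\chi_\da\ ,\\
\delta\chi_\da&=u_i^\alpha\cD_{\alpha\da}X^i-v^i_\da S_i\bar Z\ ,\\
\delta\psi_{k\beta}&=u_k^\alpha H_{\alpha\beta}+u_{i\beta}K^i_k+v^{j\da}\big(\ve_{jlk}\cD_{\beta\da}X^l+C_{\beta\da}S_k\bar X_j\big)\ ,\\
\delta H_{\alpha\beta}&=u_{j(\alpha}Z\big(X^j\bar\chi_{\beta)}-B^j_{\beta)}\big)
+v^{j\da}\Big(\cD_{(\alpha\da}\psi_{j\beta)}-C_{(\alpha\da}\big(S_j\bar\chi_{\beta)}+\psi_{k\beta)}X^k\bar X_j\big)\Big)\ ,\\
\delta\cD_{\alpha\da}&=u_{i\alpha}\Lambda^i_\da+u_i^\beta C_{\beta\da}X^i\bar\chi_\alpha+v^i_\da\bar\Lambda_{i\alpha}-C_{\alpha\db}v^{i\db}\chi_\da\bar X_i\ ,
\end{aligned}
\end{equation}
where $\bar\Lambda_{i\alpha}=-\psi_{i\alpha}\bar Z+\ve_{ijk}C_\alpha{}^\da X^j\bar\psi^k_\da$. Here and below the conjugate of each formula is understood.

The fermion equations of motion are
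\begin{equation}\label{dirac}
\begin{aligned}
0=E_\alpha&\equiv\cD_{\alpha\da}\chi^\da+\psi_{k\alpha}X^k\bar Z+C_{\alpha\da}S_k\bar\psi^{k\da}\ ,\\
0=E_{k\da}&\equiv\cD_{\alpha\da}\psi_k^\alpha+\ve_{kij}X^i\Lambda^j_\da+C_{\alpha\da}S_k\bar\chi^\alpha-\chi_\da Z\bar X_k\ .
\end{aligned}
\end{equation}
The boson equations of motion are
\begin{equation}\label{bose}
0=\cM^i\equiv\tfrac12\ve^{\alpha\beta}Q^i_\alpha E_\beta\ ,\qquad
0=\cM_{\alpha\da}\equiv\tfrac13Q^k_\alpha E_{k\da}\ .
\end{equation}
With $[D_{\alpha\da},D_{\beta\db}]=\ve_{\da\db}F_{\alpha\beta}+\ve_{\alpha\beta}\bar F_{\da\db}$, the constraints are
\begin{equation}\label{cons}
\begin{aligned}
0=G&\equiv C^{\alpha\da}D_{\alpha\da}+Z\bar Z\ ,\\
0=G_{\alpha\da}&\equiv D_{\alpha\da}Z-H_\alpha{}^\beta C_{\beta\da}\ ,\\
0=G_{\alpha\beta}&\equiv F_{\alpha\beta}+H_{\alpha\beta}\bar Z-C_{(\alpha}{}^{\da}J_{\beta)\da}\ .
\end{aligned}
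\end{equation}
The first means that $G$ has zero bracket with every field and with $D$. The three lines are the counterparts of the constraints on $C^{\mu\nu\lambda}D_\lambda$, $D_\mu Y^\nu$ and $F_{\mu\nu}$ in \cite{L19}.

We show in section \ref{sec:bos} that, given the constraints, (\ref{bose}) reads
\begin{equation}\label{bose2}
\begin{aligned}
0&=D\cdot D\,X^i-\tfrac12\{W_k,\bar W^k\}X^i+\tfrac14\{P,U\}X^i+\tfrac12\Delta\,\Omega X^i+\mbox{fermions}\ ,\\
0&=D_{\beta\da}H_\alpha{}^\beta-J_{\alpha\da}Z-\tfrac12C_{\alpha\da}\,\Omega Z+\mbox{fermions}\ .
\end{aligned}
\end{equation}
Here braces are anticommutators of operators and $\Omega\,\Xi=U^j_kU^k_j\,\Xi-\frac12UU\,\Xi$.

\medskip\noindent\textbf{Result 1.} \emph{For every complex 3-algebra and every $C$, the equations (\ref{dirac})--(\ref{cons}) are invariant under (\ref{susy}). On these equations the algebra closes on all fields into translations and gauge transformations:}
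\begin{equation}\label{algebra}
\{Q^i_\alpha,\bar Q_{j\da}\}=\delta^i_j\cD_{\alpha\da}+C_{\alpha\da}U^i_j\ ,\qquad
\{Q^i_\alpha,Q^j_\beta\}=\ve_{\alpha\beta}\ve^{ijk}W_k\ .
\end{equation}
\emph{The same holds if barred and unbarred fields are treated as independent.}

\subsection{Closure}

We check closure directly on the fields of low dimension. The rest follows from elementary facts about polynomials in $u$ and $v$, in the spirit of spinorial cohomology \cite{CNT}. At no point do we divide by $C$ or $\Delta$.

Define
\begin{equation}
\xi^{\alpha\da}=u_i^\alpha v^{i\da}\ ,\qquad c_i^j=u_i^\alpha C_{\alpha\da}v^{j\da}\ ,\qquad u_{i\alpha}u_j^\alpha=\ve_{ijk}w^k\ ,
\end{equation}
so that $\ve^{ijk}u_i^\alpha u_j^\beta=\ve^{\alpha\beta}w^k$ and $w^ku_k^\alpha=0$. Then (\ref{algebra}) says that the even derivation
\begin{equation}
R=\delta^2-[T,\ \cdot\ ]\ ,\qquad T=\xi^{\alpha\da}\cD_{\alpha\da}+c_i^jU^i_j+w^kW_k+\bar w_k\bar W^k\ ,
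\end{equation}
vanishes on shell. We split it as $R=R_{uu}+R_{uv}+R_{vv}$.

We need three facts about homogeneous polynomials $p$ in $u,v$, with coefficients in any vector space.
\begin{enumerate}[a)]
\item \emph{Suppose $\xi^\mu p_\mu=0$, where $\mu=\alpha\da$. If $p$ is linear then $p=0$. If $p$ is quadratic then $p_\mu=\xi^\nu\Gamma_{\nu\mu}$ with $\Gamma$ constant and antisymmetric.}

The parts of the locus $\xi=0$ on which $u$ has rank $2,1,0$ have dimensions $8,8,6$ in ${\mathbb C}^{12}$. So the four $\xi^\mu$ form a regular sequence, and the only relations among them are the Koszul relations.

\item \emph{If $w^kp_k=0$ with $p$ linear in $u$, then $p_k=u_k^\alpha m_\alpha$ with $m$ constant.}

The condition is $\det(u^1,u^2,p)=0$. Each term of $p=L_1u^1+L_2u^2$ must satisfy it separately. Then every vector is an eigenvector of $L_1$ and of $L_2$, so both are scalars.

\item \emph{If $u_k^\alpha p_\alpha=0$ for all $k$, then $p=0$. If $u_{j\alpha}p^j=0$ for both $\alpha$ and $p$ is linear, then $p=0$.}

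The first holds because a generic $u$ has rank two. In the second case $p^jw^k=p^kw^j$, and the $w^k$ are distinct irreducible quadrics.
\end{enumerate}

Lastly, consider the Lie superalgebra generated by the fields and $\cD$, and in it three ideals $\cI_1\subset\cI_2\subset\cI_3$. The first is generated by $[G,\,\cdot\,]$ and $G_{\alpha\da}$. For $\cI_2$ we add $G_{\alpha\beta}$ and (\ref{dirac}), and for $\cI_3$ we add (\ref{bose}). We must show that $R$ maps every field into $\cI_3$, and that $\delta\cI_3\subset\cI_3$.

\subsubsection{Two identities}

From (\ref{susy}) and (\ref{swap}) we have
\begin{equation}\label{useful}
\begin{aligned}
\delta_uU^i_j&=\ve^{lim}u_l^\alpha\psi_{m\alpha}\bar X_j-u_j^\alpha X^i\bar\chi_\alpha\ ,&
\delta_uU&=-u_j^\alpha(B^j_\alpha+X^j\bar\chi_\alpha)\ ,\\
Q^i_\alpha S_j&=\delta^i_j\psi_{k\alpha}X^k-\psi_{j\alpha}X^i\ ,&
\bar Q_{i\da}S_j&=-\ve_{ijk}\chi_\da X^k\ ,
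\end{aligned}
\end{equation}
and also $\ve_{jlk}X^iX^l=\delta^i_jS_k-\delta^i_kS_j$. The formulae involving $S$ are identities between operators. We claim that, off shell,
\begin{equation}\label{dT}
\delta T=0\ ,\qquad \delta G=0\ .
\end{equation}

The $u^3$ part of $\delta T$ is $-w^ku_k^\alpha Z\bar\chi_\alpha=0$. With $\eta_k^j=\psi_k^\alpha C_{\alpha\da}v^{j\da}$, the $u^2v$ part is the sum of
\begin{equation}
\begin{aligned}
\xi^{\alpha\da}\delta_u\cD_{\alpha\da}&=\ve_{ijk}w^kv^{j\da}Z\bar\psi^i_\da-w^k(\eta^j_j\bar X_k-\eta^j_k\bar X_j)+c_i^ju_j^\alpha X^i\bar\chi_\alpha\ ,\\
c_i^j\delta_uU^i_j&=-w^k\eta^j_k\bar X_j-c_i^ju_j^\alpha X^i\bar\chi_\alpha\ ,\\
w^k\delta_vW_k&=w^k\eta^j_j\bar X_k-\ve_{ijk}w^kv^{j\da}Z\bar\psi^i_\da\ ,
\end{aligned}
\end{equation}
which is zero. Next, $G=C^{\alpha\da}\cD_{\alpha\da}+\Delta U+P$ and
\begin{equation}
C^{\alpha\da}\delta_u\cD_{\alpha\da}=u_i^\alpha\big(C_{\alpha\da}Z\bar\psi^{i\da}+\Delta B^i_\alpha+\Delta X^i\bar\chi_\alpha\big)=-\delta_u(P+\Delta U)\ .
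\end{equation}
The other parts of (\ref{dT}) follow by conjugation. Since $[T,T]=0$, we conclude that
\begin{equation}\label{key}
\delta R=R\,\delta\ ,\qquad RT=0\ .
\end{equation}

\subsubsection{The scalars}

Note that $K^i_j=-W_jX^i+\delta^i_jK^k_k$. The $uu$, $uv$ and $vv$ parts of $\delta^2X^j$ are, in turn,
\begin{equation}
\begin{aligned}
&\ve^{ijk}u_i^\beta u_{l\beta}K^l_k=w^jK^k_k-w^kK^j_k=w^kW_kX^j\ ,\\
&u_i^\alpha v^{m\da}\big(\ve^{ijk}\ve_{mlk}\cD_{\alpha\da}X^l+\delta^j_m\cD_{\alpha\da}X^i+C_{\alpha\da}X^iX^j\bar X_m\big)=(\xi^{\alpha\da}\cD_{\alpha\da}+c_i^mU^i_m)X^j\ ,\\
&-\ve^{ijk}\bar w_kS_i\bar Z=\bar w_k\bar W^kX^j\ .
\end{aligned}
\end{equation}
On $Z$ we have $\delta_u^2Z=0=W_kZ$, and
\begin{equation}
\begin{aligned}
\delta_u\delta_vZ&=\xi^{\alpha\da}H_\alpha{}^\beta C_{\beta\da}+c_i^jK^i_j\ ,\\
\delta_v^2Z&=\bar w_k(C^{\alpha\da}\cD_{\alpha\da}+\Delta U)X^k\ ,
\end{aligned}
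\end{equation}
while $\bar W^kZ=-PX^k$. Therefore
\begin{equation}\label{RZ}
RX^j=0\ ,\qquad RZ=-\xi^{\alpha\da}G_{\alpha\da}+\bar w_k[G,X^k]\in\cI_1\ .
\end{equation}

\subsubsection{The fermions}

On $\chi$ we find
\begin{equation}
\begin{aligned}
\delta_u^2\chi_\da&=-w^k\big(\cD_{\alpha\da}\psi_k^\alpha+\ve_{kij}X^i\Lambda^j_\da+C_{\alpha\da}S_k\bar\chi^\alpha\big)\ ,\qquad
\delta_v^2\chi_\da=\bar w_k\bar W^k\chi_\da\ ,\\
\{Q^i_\alpha,\bar Q_{j\db}\}\chi_\da&=\delta^i_j\cD_{\alpha\da}\chi_\db+C_{\alpha\db}U^i_j\chi_\da+\ve_{\db\da}\big(X^i\bar\Lambda_{j\alpha}-Q^i_\alpha(S_j\bar Z)\big)\ .
\end{aligned}
\end{equation}
By (\ref{useful}) the last bracket equals $-\delta^i_j(\psi_{k\alpha}X^k\bar Z+C_{\alpha\dg}S_k\bar\psi^{k\dg})$. Hence
\begin{equation}\label{Rchi}
R\chi_\da=-w^kE_{k\da}-\xi^\alpha{}_\da E_\alpha\in\cI_2\ .
\end{equation}

On $\psi$, the two contributions to $\delta_u^2\psi_{k\beta}$ are
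\begin{equation}
\begin{aligned}
u_k^\alpha\delta_uH_{\alpha\beta}&=u_k^\alpha u_{j\beta}ZX^j\bar\chi_\alpha-w^lZ(\psi_{k\beta}\bar X_l-\psi_{l\beta}\bar X_k)+\tfrac12u_{k\beta}Z\,\delta_uU\ ,\\
u_{i\beta}\delta_uK^i_k&=-u_k^\alpha u_{j\beta}ZX^j\bar\chi_\alpha-w^lZ\psi_{l\beta}\bar X_k-\tfrac12u_{k\beta}Z\,\delta_uU\ .
\end{aligned}
\end{equation}
Their sum is $w^lW_l\psi_{k\beta}$, so $R_{uu}\psi=0$. For the mixed part we have
\begin{equation}
Q^i_\alpha\bar Q_{j\da}\psi_{k\beta}=\ve_{jlk}\big(X^l\,Q^i_\alpha\cD_{\beta\da}+\ve^{ilm}\cD_{\beta\da}\psi_{m\alpha}\big)+C_{\beta\da}Q^i_\alpha(S_k\bar X_j)\ .
\end{equation}
Symmetrizing in $\alpha,\beta$ removes $\Lambda$, and (\ref{useful}) gives
\begin{equation}
Q^i_{(\alpha}\bar Q_{j\da}\psi_{k\beta)}=\delta^i_j\cD_{(\alpha\da}\psi_{k\beta)}+C_{(\alpha\da}U^i_j\psi_{k\beta)}-\delta^i_k\bar Q_{j\da}H_{\alpha\beta}\ .
\end{equation}
The last term cancels against $\bar Q_{j\da}Q^i_{(\alpha}\psi_{k\beta)}$. So only an antisymmetric part is left, which means that $R_{uv}\psi_{k\beta}=u_{l\beta}\rho^l_k$ with $\rho$ linear in $v$.

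Now apply (\ref{key}) to $X^j$. Since $RX^j=0$,
\begin{equation}
\ve^{ijk}u_i^\alpha R\psi_{k\alpha}=-v^{j\da}R\chi_\da\in\cI_2\ .
\end{equation}
The part linear in $u$ gives $R_{vv}\psi\in\cI_2$. The part quadratic in $u$ gives $w^j\rho^k_k-w^k\rho^j_k\in\cI_2$, so that $\delta^j_l\rho^k_k-\rho^j_l\in\cI_2$ and hence $\rho\in\cI_2$. Thus $R\psi\in\cI_2$.

\subsubsection{The gauge field}

From $RT=0$ and (\ref{RZ}) we get $\xi^\mu R\cD_\mu\in\cI_1$. By a), $R\cD_\mu=\xi^\nu\Gamma_{\nu\mu}$ modulo $\cI_1$ for some two-form $\Gamma$.

To find the self-dual part of $\Gamma$, take the coefficient of $u_i^\alpha v^{j\da}$ in $R\cD_{\beta\db}$, contract with $\ve^{\da\db}$ and symmetrize in $\alpha,\beta$. The four contributions are
\begin{equation}
\begin{aligned}
\bar Q_{j\da}Q^i_\alpha\cD_{\beta\db}&\ \to\ C_{(\alpha}{}^\dg\big(\delta^i_j\chi_\dg\bar\chi_{\beta)}-X^i\cD_{\beta)\dg}\bar X_j\big)\ ,\\
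Q^i_\alpha\bar Q_{j\da}\cD_{\beta\db}&\ \to\ -2\delta^i_jH_{\alpha\beta}\bar Z+\delta^i_jC_{(\alpha}{}^\dg\big(2\psi_{k\beta)}\bar\psi^k_\dg-2X^k\cD_{\beta)\dg}\bar X_k+\chi_\dg\bar\chi_{\beta)}\big)\\
&\qquad\ +C_{(\alpha}{}^\dg\big(2X^i\cD_{\beta)\dg}\bar X_j+(\cD_{\beta)\dg}X^i)\bar X_j\big)\ ,\\
C_{\alpha\da}\cD_{\beta\db}U^i_j&\ \to\ -C_{(\alpha}{}^\dg\cD_{\beta)\dg}U^i_j\ ,\\
-\delta^i_j[\cD_{\alpha\da},\cD_{\beta\db}]&\ \to\ -2\delta^i_jF_{\alpha\beta}+\delta^i_jC_{(\alpha}{}^\dg\cD_{\beta)\dg}U\ .
\end{aligned}
\end{equation}
Here we used $C_{(\alpha}{}^\dg C_{\beta)\dg}=0$, which also allows us to replace $\cD$ by $D$. The terms without $\delta^i_j$ cancel and the rest add up to $-2\delta^i_jG_{\alpha\beta}$. With the conjugate result this gives
\begin{equation}\label{RD}
R\cD_{\beta\db}=-\xi^{\alpha\da}\big(\ve_{\da\db}G_{\alpha\beta}+\ve_{\alpha\beta}\bar G_{\da\db}\big)\quad\mbox{modulo }\cI_1\ .
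\end{equation}
We have now shown that \emph{$R$ maps any expression not containing $H$ or $\bar H$ into $\cI_2$.}

\subsubsection{The equations and the two-form}

By (\ref{dT}) the first constraint is invariant. For the others we use (\ref{key}).

We have $\delta(RZ)=R(\delta Z)\in\cI_2$, so (\ref{RZ}) gives $\xi^{\alpha\da}\delta G_{\alpha\da}\in\cI_2$. By a), $\delta G_{\alpha\da}\in\cI_2$, and so $\delta\cI_1\subset\cI_2$. In the same way $\delta(R\cD)=R(\delta\cD)\in\cI_2$, and then (\ref{RD}) and a) give $\delta G_{\alpha\beta}\in\cI_2$.

Next, $\delta(R\chi)=R(\delta\chi)\in\cI_2$. By (\ref{Rchi}) this says that, modulo $\cI_2$,
\begin{equation}
\xi^\alpha{}_\da\delta_vE_\alpha=0\ ,\qquad w^k\delta_uE_{k\da}=0\ ,\qquad w^k\delta_vE_{k\da}+u_i^\alpha v^i_\da\,\delta_uE_\alpha=0\ .
\end{equation}
The first equation is solved by a) and the second by b). In the third, take $u$ of rank one, so that $w=0$. This shows that $Q^j_\beta E_\alpha$ is antisymmetric in $\alpha,\beta$. For general $u$ the coefficients of $w^k$ then determine $\delta_vE_{k\da}$. With the definitions (\ref{bose}) the result is
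\begin{equation}\label{dE}
\delta E_\alpha=u_{j\alpha}\cM^j\ ,\qquad \delta E_{k\da}=u_k^\alpha\cM_{\alpha\da}+\ve_{ijk}v^i_\da\cM^j\qquad\mbox{modulo }\cI_2\ .
\end{equation}
Hence $\delta\cI_2\subset\cI_3$.

The expressions (\ref{dirac}) do not contain $H$ or $\bar H$, so $\delta^2E=RE+[T,E]\in\cI_2$. Varying (\ref{dE}) therefore gives
\begin{equation}
u_{j\alpha}\delta\cM^j\in\cI_3\ ,\qquad u_k^\alpha\delta\cM_{\alpha\da}+\ve_{ijk}v^i_\da\delta\cM^j\in\cI_3\ .
\end{equation}
By c), first $\delta\cM^j$ and then $\delta\cM_{\alpha\da}$ lie in $\cI_3$. So $\delta\cI_3\subset\cI_3$.

Finally, $R(\delta\psi)=\delta(R\psi)\in\cI_3$ gives $u_k^\alpha RH_{\alpha\beta}\in\cI_3$, and so $RH\in\cI_3$ by c). Conjugation was used only as a formal symmetry of the formulae. This proves Result 1.

\subsection{The boson equations}\label{sec:bos}

It remains to derive (\ref{bose2}). We drop the fermions and put $\Theta=(UX^k)\bar X_k=-X^kU\bar X_k$. The Jacobi identity gives, for any $\cV$-valued $A$,
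\begin{equation}\label{SS}
S_k\bar S^kA=\tfrac12\big(U^j_kU^k_j+\Theta-UU\big)A\ ,\qquad [\bar W^k,W_k]=(UZ)\bar Z+X^kP\bar X_k\ .
\end{equation}
In this subsection $UU$ and $U^j_kU^k_j$ are compositions of operators, as in $\Omega$. Inserting (\ref{susy}) into (\ref{bose}) gives
\begin{equation}
\begin{aligned}
\cM^i&=-\cD\cdot\cD\,X^i+\bar W^kW_kX^i-\tfrac12\big((UZ)\bar Z\big)X^i+(X^k\,C\cdot\cD\bar X_k)X^i-\Delta S_k\bar S^kX^i\ ,\\
3\cM_{\alpha\da}&=3\cD_{\beta\da}H_\alpha{}^\beta+2C_{\beta\da}UH_\alpha{}^\beta-\tfrac12\cD_{\alpha\da}UZ+\big(2X^k\cD_{\alpha\da}\bar X_k-(\cD_{\alpha\da}X^k)\bar X_k\big)Z\\
&\quad-C_{\alpha\da}\big(\Theta+U^j_kU^k_j+S_k\bar S^k\big)Z\ .
\end{aligned}
\end{equation}
Now substitute $\cD=D-\frac12CU$, and use the constraints $C\cdot D=-\frac12P$ and $H_\alpha{}^\beta C_{\beta\da}=D_{\alpha\da}Z$. With (\ref{SS}) all terms in $\Theta$ and in $UDZ$ cancel, and $-\cM^i$ and $\cM_{\alpha\da}$ become the right hand sides of (\ref{bose2}).

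\section{M5-branes}\label{sec:M5}

We now solve the constraints for the 3-algebra (\ref{blocks}), starting with $C=0$. Here $DZ=0$, so we can choose a gauge in which $Z$ is constant, diagonal and non-negative. The constraints then make all fields block diagonal, with one block for each singular value of $Z$. The block on which $Z$ vanishes has a flat connection and free fields. So it is enough to take $N=N'$, with $Z$ and $\bar Z$ given by multiples $\zeta$ and $\bar\zeta=i\kappa\zeta^*$ of the unit matrix. Then $DZ=0$ identifies the two $U(N)$ connections.

\subsection{Reduction on ${\mathbb T}^2$}

Let lower case letters denote the matrix blocks, as in (\ref{blocks}). The last constraint and (\ref{bose2}) become
\begin{equation}\label{ym}
\begin{aligned}
&F_{\alpha\beta}=-\bar\zeta h_{\alpha\beta}\ ,\qquad \bar F_{\da\db}=-\zeta\bar h_{\da\db}\ ,\\
&D_{\beta\da}h_\alpha{}^\beta+\tfrac12\zeta\big([x^k,D_{\alpha\da}\bar x_k]+[\bar x_k,D_{\alpha\da}x^k]\big)=\mbox{fermions}\ ,\\
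&D\cdot D\,x^i-\tfrac12\zeta\bar\zeta\big([x^k,[\bar x_k,x^i]]+[\bar x_k,[x^k,x^i]]\big)=\mbox{fermions}\ .
\end{aligned}
\end{equation}
Define six anti-hermitian matrices $A_4,\ldots,A_9$ by
\begin{equation}\label{six}
\bar\zeta x^k=A_{2k+2}+iA_{2k+3}\ ,\qquad \zeta\bar x_k=A_{2k+2}-iA_{2k+3}\ .
\end{equation}
Then (\ref{ym}) are the ten-dimensional Yang--Mills equations reduced to four dimensions.

For the fermions put $\lambda_A=(\psi_k\bar Z,\,Z\bar\chi)$ and $\tilde\lambda^A=(Z\bar\psi^k,\,\chi\bar Z)$, with $A=1,\ldots,4$. These lie in the adjoint of $U(N)$, and (\ref{dirac}) becomes
\begin{equation}
D_{\alpha\da}\lambda_A^\alpha+[\Phi_{AB},\tilde\lambda^B_\da]=0\ ,\qquad \Phi_{ij}=\ve_{ijk}\bar W^k\ ,\quad \Phi_{k4}=-\Phi_{4k}=W_k\ .
\end{equation}
This is the $SU(4)$ covariant Dirac equation of MSYM. Moreover (\ref{algebra}) has become the defining algebra of ${\cal N}=3$ super-Yang--Mills, which is equivalent to the ${\cal N}=4$ field equations \cite{N3}. So we have four-dimensional $U(N)$ MSYM, the theory of $N$ M5-branes on a small ${\mathbb T}^2$.

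\subsection{Reduction on $S^1$}

A fifth direction can be restored by the usual device for T-duality \cite{Taylor}, since Result 1 allows infinite-dimensional 3-algebras. Let the matrix entries in (\ref{blocks}) be differential operators in a further coordinate $y$, with $\dag$ the formal adjoint. Take $A_4=\partial_y+A_y$, and let $A_y$ and the remaining fields be matrix-valued functions of $y$, with $Z$ as before.

At $C=0$ the field $A_4$ enters the equations and the transformations only through commutators, so this ansatz is preserved by supersymmetry. The equations are now those of five-dimensional $U(N)$ MSYM, the theory of $N$ M5-branes on a space-like circle. The constant matrices form a subalgebra, which gives the M2-branes of the next section when $C\ne0$.

\subsection{Other circles}

The other two M5-brane theories of \cite{L19} appear in the complexified system. The time-like reduction is another real form of the equations just found.

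For the light-like reduction take $\zeta=1$ and $\bar\zeta=0$. In place of (\ref{six}) put $x^k,\bar x_k=A_{2k+2}\pm iA_{2k+3}$, again with $A_4=\partial_y+A_y$. The bosonic equations (\ref{ym}) become
\begin{equation}
F_{\alpha\beta}=0\ ,\qquad D\cdot D\,A_m=0\ ,\qquad D_{\beta\da}h_\alpha{}^\beta+\sum_{m=4}^9[A_m,D_{\alpha\da}A_m]=0\ .
\end{equation}
These are the complexified bosonic equations of the instanton theory of \cite{L18,L19}. The coordinate $y$ is $x^+$, and $h$ is the Lagrange multiplier that imposes self-duality.

\section{M2-branes}\label{sec:M2}

Now let $C\ne0$. We choose the gauge $C^{\alpha\da}A_{\alpha\da}=-P$. The constraint $G$ then says that no field depends on the coordinate along $C$. The components of the last constraint along $C$ hold automatically, because (\ref{spinid}) and $\bar J=-J$ give
\begin{equation}
C^\alpha{}_\db G_{\alpha\beta}+C_\beta{}^\da\bar G_{\da\db}=[G,D_{\beta\db}]+G_{\beta\db}\bar Z+Z\bar G_{\beta\db}\ .
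\end{equation}

\subsection{Space-like $C$}

For $\Delta\ne0$ we can identify dotted and undotted indices so that $C_{\alpha\db}=s\,\ve_{\alpha\beta}$, with $s^2=\Delta$. The symmetric part $D_{\alpha\beta}$ of $D_{\alpha\db}$ is the three-dimensional covariant derivative. Define
\begin{equation}\label{dict}
\begin{aligned}
Z^A&=(X^i,\ Z/s)\ ,&\quad \Psi_A&=(\psi_i,\ -\chi)\ ,&\quad Q^{i4}&=-Q^{4i}=Q^i\ ,\\
\tilde Z_A&=(s\bar X_i,\ -\bar Z)\ ,& \tilde\Psi^A&=(-s\bar\psi^i,\ s\bar\chi)\ ,& Q^{ij}&=-\ve^{ijk}\bar Q_k\ .
\end{aligned}
\end{equation}
The first two constraints are solved by
\begin{equation}
\cD_{\alpha\db}=D_{\alpha\beta}+\tfrac12\ve_{\alpha\beta}\big(Z^4\tilde Z_4-Z^k\tilde Z_k\big)\ ,\qquad H_{\alpha\beta}=D_{\alpha\beta}Z^4\ .
\end{equation}
Substituting into (\ref{susy}), and taking $AB=i4$ and $AB=ij$ in turn, we find
\begin{equation}\label{abjm}
\begin{aligned}
Q^{AB}_\alpha Z^C&=\ve^{ABCD}\Psi_{D\alpha}\ ,\\
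Q^{AB}_\alpha\Psi_{C\beta}&=\delta^A_CD_{\alpha\beta}Z^B-\delta^B_CD_{\alpha\beta}Z^A+\ve_{\alpha\beta}\Upsilon^{AB}_C\ ,\\
Q^{AB}_\alpha D_{\beta\gamma}&=\ve_{\alpha(\beta}\big(Z^A\tilde\Psi^B_{\gamma)}-Z^B\tilde\Psi^A_{\gamma)}-\ve^{ABCD}\Psi_{C\gamma)}\tilde Z_D\big)\ ,
\end{aligned}
\end{equation}
where $\ve^{1234}=1$ and
\begin{equation}
\Upsilon^{AB}_C=Z^AZ^B\tilde Z_C-\tfrac12\delta^A_CZ^DZ^B\tilde Z_D+\tfrac12\delta^B_CZ^DZ^A\tilde Z_D\ .
\end{equation}

For space-like $C$ take $C=l\sigma^2$, so that $s=-il$. Then $\tilde Z_A=s\overline{Z^A}$ for all four values of $A$, and
\begin{equation}
Z^AZ^B\tilde Z_C=l\,[Z^A,Z^B;\overline{Z^C}]\ .
\end{equation}
The factor $l$ can be scaled away, and (\ref{abjm}) are the ${\cal N}=6$ transformations of \cite{BL6} (see \cite{SW} for their superspace form). By (\ref{Rchi}), (\ref{RD}) and (\ref{bose}), our remaining equations are exactly the closure conditions of these transformations and their variations. They are therefore the ABJ(M) equations with gauge group $U(N)\times U(N')$. The manifest $SU(3)$ has been enhanced to $SU(4)$.

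\subsection{Time-like $C$}

For time-like $C$ the formulae (\ref{dict})--(\ref{abjm}) still hold, but $s$ is real and the three remaining directions are Euclidean. The reality condition becomes
\begin{equation}
\tilde Z_A=s\,\big(\overline{Z^1},\overline{Z^2},\overline{Z^3},-\overline{Z^4}\big)\ .
\end{equation}
We obtain a Euclidean form of ABJ(M) with twelve real supercharges and R-symmetry $SU(3,1)$. This group sits inside the $SO(2,6)$ found for two branes \cite{L19} in the same way that $SU(4)$ sits inside $SO(8)$.

\subsection{Light-like $C$}

Let $C_{2\dot2}=1$ be the only non-zero component, and write $D_+=D_{2\dot2}$, $D_z=D_{1\dot2}$ and $D_{\bar z}=D_{2\dot1}$. The first two constraints give
\begin{equation}
D_{1\dot1}=-P\ ,\qquad D_{\bar z}Z=0\ ,\qquad H_{11}=-D_zZ\ ,\qquad H_{12}=-D_+Z\ .
\end{equation}
So $Z$ is holomorphic, and $H=H_{22}$ remains as an independent field. The last constraint gives
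\begin{equation}\label{gauss}
[D_z,D_{\bar z}]=ZD_+\bar Z-(D_+Z)\bar Z-J_{1\dot1}\ ,\qquad [D_+,D_{\bar z}]=H\bar Z-J_{2\dot1}\ ,
\end{equation}
where $J_{1\dot1}=\frac12X^kP\bar X_k-\frac12(PX^k)\bar X_k+\mbox{fermions}$. The equations $\cM^i=0$ and $\cM_{2\dot2}=0$ are
\begin{equation}
\begin{aligned}
\big(\{D_z,D_{\bar z}\}+\{P,D_+\}+\{W_k,\bar W^k\}-\tfrac12\{P,U\}\big)X^i&=\mbox{fermions}\ ,\\
D_+^2Z+D_zH-J_{2\dot2}Z-\tfrac12\Omega Z&=\mbox{fermions}\ .
\end{aligned}
\end{equation}

To see the solitons take $N=N'$, let $X^1$ be a constant $x$ times the unit matrix, and identify the two connections $D_z$. Set $X^2$, $X^3$, $H$, $A_+$, $\partial_+$ and the fermions to zero. If $\varphi$ is the matrix block of $Z$, the constraints become
\begin{equation}\label{hitchin}
D_{\bar z}\varphi=0\ ,\qquad [D_z,D_{\bar z}]=-\kappa^2|x|^2\,[\varphi,\varphi^\dag]\ .
\end{equation}
These are Hitchin's equations for $U(N)$ \cite{Hitchin}. On this ansatz $U^i_j$ acts trivially, and $W_1$ and $\bar W^1$ annihilate $X^1$. The only equation of motion left is $\cM_{1\dot1}=D_{\bar z}D_zZ-J_{1\dot1}Z=0$, and it follows from (\ref{hitchin}). So every solution of (\ref{hitchin}) is an exact solution of our system, as was found for $SU(2)$ in \cite{KLO}.

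A theory with these fields and solitons was obtained in \cite{LM,LSm} as a limit of ABJM. That limit requires a divergent shift of $A_0$ by a multiple of $Z\bar Z$. In our system such a shift comes from the constraint $G$. Indeed, for $C_{2\dot2}=1$ and $C_{1\dot1}=-\omega^2$, the time derivative orthogonal to $C$ is
\begin{equation}
\frac1{2\omega^2}\big(D_{1\dot1}+\omega^2D_{2\dot2}\big)=D_+-\frac1{2\omega^2}Z\bar Z\ ,
\end{equation}
and it is $D_+$ that stays finite as $\omega\to0$.

\section{Why not six dimensions?}\label{sec:nogo}

We have twelve supercharges and four dimensions, where \cite{L19} has sixteen and six. The first loss is familiar, since sixteen manifest supercharges lead back to a totally antisymmetric 3-algebra \cite{BL6}. We now show that the second is also forced.

By a \emph{$d$-dimensional lift} of a three-dimensional theory we mean a system with the following properties.
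\begin{enumerate}[i)]
\item It is gauge invariant and $Spin(1,d-1)$ covariant, and may depend on constant background tensors. Bosons are tensors, fermions are spinors, and Lorentz transformations commute with constant gauge transformations.
\item For some background invariant under $SO(1,2)\times SO(d-3)$, the constraints leave a three-dimensional gauge field that is inert under $Spin(d-3)$, and a set of matter components that is closed under $Spin(d-3)$.
\item After a gauge covariant real-linear relabelling, these components are the scalars and fermions of the given theory and obey its equations.
\end{enumerate}
Any number of auxiliary fields is allowed. The $(2,0)$ system is a lift of BLG with $d=6$, and ours is a lift of ABJ(M) with $d=4$. In both, the fermions are unconstrained: the three-dimensional fermions fill out complete $d$-dimensional spinors.

\medskip\noindent\textbf{Result 2.} \emph{If $N\ge3$, the $U(N)\times U(N')$ model has no lift with $d\ge6$, and no lift with $d=5$ and unconstrained fermions. The same holds for $SU(N)\times SU(N)$.}
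\medskip

To prove this, consider the generator of rotations in a plane of the extra dimensions. It commutes with $SO(1,2)$ and with the gauge group. For $N\ge3$ the bifundamental is irreducible and inequivalent to its conjugate. By Schur's lemma the generator therefore acts complex-linearly, as $Z\mapsto aZ$ and $\Psi\mapsto b\Psi$, where $a$ and $b$ are $4\times4$ matrices. Bosons are tensors and fermions are spinors, so
\begin{equation}\label{spinstat}
e^{2\pi a}=1\ ,\qquad e^{2\pi b}=-1\ .
\end{equation}

The rotation is a symmetry of the ABJ(M) Dirac equation. This equation expresses $\gamma^\mu D_\mu\Psi_A$ as a cubic in the fields, whose values at a point are arbitrary. Exactly one of the cubic terms is antilinear in $\Psi$, namely $\ve_{ABCD}[Z^C,Z^D;\bar\Psi^B]$ \cite{BL6}, so this term must transform like $\Psi_A$ by itself. With $m(\omega)_{AB}=\ve_{ABCD}\omega^{CD}$, the condition is
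\begin{equation}\label{yuk}
b\,m(\omega)-m(\omega)\,b^*=m(a\omega+\omega a^T)
\end{equation}
for all antisymmetric $\omega$.

The right hand side is antisymmetric. Hence $(b+b^\dag)m=m(b+b^\dag)^T$ for every antisymmetric $m$. Diagonalizing $b+b^\dag$ shows that it is a multiple of the identity. By (\ref{spinstat}) the eigenvalues of $b$ are imaginary, so this multiple is zero. Write $b=b_0+i\beta$ with $b_0\in\mathfrak{su}(4)$ and $\beta$ real. Then (\ref{yuk}) has the unique solution
\begin{equation}
a=-b_0^T+i\beta\ .
\end{equation}

If $d\ge6$ the rotation is a commutator in $\mathfrak{so}(d-3)$, so $b$ is traceless. If $d=5$ and the fermions are unconstrained, they carry a complex-linear representation of the simple algebra $\mathfrak{so}(1,4)$, and again $b$ is traceless. In both cases $\beta=0$ and $a=-b^T$. This contradicts (\ref{spinstat}) and proves Result 2.

The proof also shows why two branes are special. The bifundamental of $SU(2)\times SU(2)$ is real, so the rotations may lie anywhere in $Spin(8)$. The scalars and fermions are in different eight-dimensional representations, and one $Spin(3)$ can act on the first with integer spins and on the second with half-integer spins.

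\section{Observations and open problems}

The system (\ref{susy})--(\ref{cons}) gives the following theories for every $N$:
\begin{enumerate}[i)]
\item $C=0$: $U(N)$ MSYM, describing M5-branes on ${\mathbb T}^2$, or on $S^1$ with the operator-valued 3-algebra;
\item space-like $C$: the ABJ(M) theory of M2-branes;
\item time-like $C$: Euclidean M2-branes with $SU(3,1)$ R-symmetry;
\item light-like $C$: null M2-branes, with the $U(N)$ Hitchin solitons as solutions.
\end{enumerate}
So the pattern of M2-brane and M5-brane theories that \cite{L19} associates with T-duality on ${\mathbb T}^3$ is not an accident of two branes, although its six-dimensional covariance is.

Some questions remain. Result 2 does not exclude a five-dimensional lift whose fermions obey an algebraic constraint. Such a lift could not have exactly twelve covariant supercharges, since these come in multiples of eight in five dimensions. We obtained the time-like and light-like M5-branes only in complexified form, and we have not studied their reality conditions. Finally, it would be useful to have an action that is regular at $C=0$, so that one could ask how the monopole operators of ABJM behave in this limit.

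\end{document}
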